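\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{conj}{Conjecture}[section]
\newtheorem{exmp}{Example}[section]

\theoremstyle{remark}
\newtheorem{note}{Note}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\DeclareMathOperator{\conv}{conv}

\title{On Distortion Thickness and Ropelength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

How much does the length needed to tie a knot depend on our model of rope?
One model asks for an embedded normal tube, and so bounds the curvature.
Another asks only that points far apart along the curve be far apart in
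space, and so allows corners. Kusner and Sullivan \cite{KS} studied these as
the curvature thickness $\sigma_k$ and the distortion thickness $\tau_b$.
Their main theorem is the inequality $\tau_b\ge\sigma_{k_b}$, which gives
$R_b(K)\le S_{k_b}(K)$ for the corresponding ropelengths of a knot type $K$.
For individual curves there can be no reverse inequality. They conjectured,
however, that shortest knots of unit distortion thickness exist, that these
have curvature at most $1$, and that the ropelengths agree.

Here we show that the inequality can be reversed after an isotopy. Our main
result (Theorem~\ref{converse}) gives
$$R_b(K)\le S_{k_b}(K)\le\tfrac\pi2\,R_b(K)$$
for all $1<b\le\frac\pi2$ and all nontrivial knots and nonsplit links. The
proof also yields the conjectured minimizers (Corollary~\ref{exist}). We then
show that $\frac\pi2$ cannot be replaced by $1$. There are nonsplit links
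with $R_{\pi/2}<S_2$, and in fact no constant bounds the curvature of all
minimizers (Theorem~\ref{gap}). These examples have many components. For
knots, the conjectured curvature bound and equality remain open.

Minimizers for the usual thickness $\sigma_2$ of \cite{LSDR} were obtained
in \cite{CKS,GMSM}. For distortion thickness, Mullikin \cite{Mul} studied the
structure of shortest curves under additional hypotheses. Blatt {\sl et
al.}~\cite{BGRM} proved that nearby tame knots of local distortion less than
$2\pi/\sqrt{27}$ are equivalent, and asked whether this bound implies
tameness. Proposition~\ref{tame} shows that it does, and that $\frac\pi2$
suffices. Our examples rest on the Gehring clasp of Cantarella {\sl et
al.}~\cite{CFKSW}, found independently by Starostin \cite{Sta}, whose
curvature is unbounded. In \cite{CFKSW} it is shown to be critical and
conjectured to be shortest; critical clasps of bounded curvature appear in
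\cite{CFKS}. We need, and prove, that conjecture in the case of parallel ends
(Corollary~\ref{clasp}).

\section{Notation and Definitions}

A {\em link} $\gamma$ is a finite union of disjoint simple rectifiable closed
curves in $\R^3$, called its {\em rings}. Its length is $L(\gamma)$, and its
{\em type} is its ambient isotopy class. We write $d(p,q)$ for the shorter
arclength between two points, with $d(p,q)=\infty$ on different rings. Two
closed curves are {\em linked} if their linking number is nonzero. The next
definition comes from \cite{KS}.

\begin{defn}
The {\em distortion thickness} of $\gamma$ is
$$\tau_b(\gamma):=\inf\{|p-q| : d(p,q)>b\,|p-q|\}.$$
If $\gamma$ is $C^{1,1}$, its {\em curvature thickness} is
$\sigma_k(\gamma):=\min(kr,c_2)$, where $r$ is the infimal radius of
curvature and $c_2$ is the least length of a chord normal to $\gamma$ at both
ends. Otherwise $\sigma_k(\gamma):=0$. The {\em ropelengths} $R_b(K)$ and
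$S_k(K)$ are the infimal lengths of links of type $K$ with $\tau_b\ge1$ and
with $\sigma_k\ge1$, respectively.
\end{defn}

Thus $\tau_b\ge1$ means that $|p-q|\ge\min(1,d(p,q)/b)$ for all $p$ and $q$.
For $1<b\le\frac\pi2$ we write
$$b=\theta/\sin\theta,\qquad k_b:=2\sin\theta,\qquad 0<\theta\le\tfrac\pi2,$$
so that $k_{\pi/3}=1$ and $k_{\pi/2}=2$. We will use the following known
results.
\begin{enumerate}
\item We have $\tau_b\ge\sigma_{k_b}$ \cite[Theorem 5.2]{KS}. This extends to
links, since a shortest chord between two rings is normal to both.
\item A closed curve other than a round circle has two points with
$d(p,q)>\frac\pi2|p-q|$ (Gromov; see \cite[Proposition 2.1]{KS}).
\item The reach of a $C^{1,1}$ link is $\sigma_2/2$ \cite[Lemmas 1, 2]{CKS}.
A neighborhood of smaller radius is an embedded normal tube, on which
nearest-point projection is Lipschitz.
\item A link sufficiently $C^1$-close to a given $C^1$ link has the same type
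(see \cite[Proposition 3.1]{DS}).
\item For any closed rectifiable curve in $\R^3$ there is a $1$-Lipschitz map
from a convex plane region to $\R^3$ which takes the boundary onto the curve,
preserving arclength (Reshetnyak \cite{Res}).
\end{enumerate}

\section{Averaging a Curve}

Fix $1<b\le\frac\pi2$. Since we will take limits, it is best not to insist on
unit speed.

\begin{defn}
A map $\gamma$ to $\R^3$ from a finite union of circles $\R/\ell_i\Z$, with
all $\ell_i\ge\pi$, is {\em $b$-admissible} if it is $1$-Lipschitz and
$|\gamma(s)-\gamma(t)|\ge\min(1,d(s,t)/b)$, where $d$ is distance in the
domain. Its {\em averages} are
$$\gamma_h(s):=\frac1h\int_{-h/2}^{h/2}\gamma(s+u)\,du.$$
\end{defn}

The image of such a map has $\tau_b\ge1$. Conversely, if a link has
$\tau_b\ge1$, then by Gromov's result any ring shorter than $\pi$ is a round
circle of diameter less than $1$, and so is split from the other rings. Hence
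the arclength parameterization is admissible if the link is nonsplit and is
not an unknot.

Write $T=\gamma'$ and $\nu=\sqrt{1-b^{-2}}$. On an interval of length at most
$b$, the mean $\bar T$ of $T$ has $|\bar T|\ge1/b$, so the mean of
$|T-\bar T|^2$ is at most $\nu^2$. For any odd function $f$ on $[-w,w]$ with
$2w\le b$, the Cauchy--Schwarz inequality then gives
\begin{equation}\label{odd}
\Bigl|\int_{-w}^w f(u)\,T(s+u)\,du\Bigr|\le\nu\sqrt{2w}\,\|f\|_{L^2}.
\end{equation}

\begin{lem}\label{avg}
If $\gamma$ is $b$-admissible, then $\gamma_b$ is embedded, and is isotopic
to a link $\eta$ with $L(\eta)\le\sum\ell_i$ and
$\sigma_{k_b}(\eta)\ge\frac2\pi$. When $\theta\ge\frac\pi4$ we may take
$\eta=\gamma_b$.
\end{lem}

\begin{proof}
Let $\eta(s)=\int\gamma(s+u)\phi(u)\,du$, where $\phi$ is an even probability
density on $[-\frac b2,\frac b2]$, nonincreasing in $|u|$. Clearly
$|\eta'|\le1$. We claim that $\eta$ is embedded with $c_2\ge\frac2\pi$,
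provided that
\begin{equation}\label{turn}
|\eta'|\ge2/\pi\quad\text{and}\quad|\eta''|\le2/b.
\end{equation}

First suppose $d(s,t)\ge b$. The vector $c(u)=\gamma(t+u)-\gamma(s+u)$ stays
outside the open unit ball and has speed at most $2$. So it makes an angle at
most $2|u|\le\frac\pi2$ with $c(0)$, and its component in that direction is
at least $\cos2u$. Since $\phi$ is a mixture of uniform densities on centered
intervals,
$$|\eta(t)-\eta(s)|\ge\int\phi(u)\cos2u\,du\ge\frac{\sin b}b\ge\frac2\pi.$$
Next suppose $0<d(s,t)<b$. By \eqref{turn}, this arc of $\eta$ has total
curvature less than $\pi$. The angles from any of its tangents to the unit
tangents $e_0,e_1$ at its ends thus sum to less than $\pi$, so every tangent
has positive inner product with $e_0+e_1$. The same is then true of the
chord, which is therefore nonzero and is not normal at both ends. This proves
the claim.

It remains to check \eqref{turn} and to bound the curvature by
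$\frac\pi2k_b=\pi\sin\theta$. For $\eta=\gamma_b$ we have
$b\eta'(s)=\gamma(s+\frac b2)-\gamma(s-\frac b2)$, so $|\eta'|\ge1/b$ and
$|\eta''|\le2/b$. Thus \eqref{turn} holds and the curvature is at most $2b$.
This is small enough when $2\theta\le\pi\sin^2\theta$, which is true on
$[\frac\pi4,\frac\pi2]$ by concavity, with equality at both ends.

If $\theta<\frac\pi4$, then $b<\frac98$, and we use
$\phi(u)=\frac3{2b}-\frac{6u^2}{b^3}$ instead. Now
$\eta''=12b^{-3}\int uT(s+u)\,du$, so \eqref{odd} gives
$|\eta''|\le\sqrt{12}\,\nu/b\le2/b$. Let $e$ be the direction of $\bar T$ on
$[s-\frac b2,s+\frac b2]$. The nonnegative function $1-T\cdot e$ has mean at
most $1-1/b$ there, and $\phi\le\frac3{2b}$, so
$$\eta'\cdot e\ge1-\frac32\Bigl(1-\frac1b\Bigr)=\frac{3-b}{2b}\ge\frac56.$$
Thus \eqref{turn} holds for $\phi$, and likewise for every convex combination
of $\phi$ with the uniform density. These combinations give a $C^1$ isotopy
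from $\gamma_b$ to $\eta$. Finally, $\sin^2\theta\ge\theta^2-\theta^4/3$
implies $\sqrt{3(b^2-1)}\le b^2\sin\theta$, so the curvature of $\eta$ is at
most
$$\frac{8\sqrt{3(b^2-1)}}{(3-b)^2}\le\Bigl(\frac{2b}{3-b}\Bigr)^2k_b
\le\frac{36}{25}\,k_b<\frac\pi2\,k_b.\qedhere$$
\end{proof}

An admissible curve may spiral at every scale, and even a wild knot can be a
limit of isotopic smooth ones. So we must still show that averaging preserves
the type of $\gamma$.

\begin{prop}\label{tame}
A $b$-admissible link $\gamma$ is ambient isotopic to $\gamma_b$. In
particular, it is tame.
\end{prop}

\begin{proof}
The map $\gamma$ is also $\frac\pi2$-admissible, and stays so when the domain
and image are enlarged by the same factor. So for $0<h\le\frac\pi2$,
Lemma~\ref{avg} shows that $\gamma_h$ has reach at least $2h/\pi^2>0.202\,h$.
We also have $\gamma_h(s)-\gamma(s)=\int g_h(u)T(s+u)\,du$, where
$$g_h(u)=\operatorname{sgn}(u)\max\bigl(\tfrac12-\tfrac{|u|}h,0\bigr)
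=\frac{\operatorname{sgn}(u)}h\int_0^{h/2}1_{[-w,w]}(u)\,dw.$$
Put $\gamma_0=\gamma$ and $g_0=0$. For $0\le h'\le h$ we can write
$g_h-g_{h'}=f|g_h|$, with $f$ odd and $|f|\le1$. Applying \eqref{odd} to $f$
on each $[-w,w]$ gives
\begin{equation}\label{close}
|\gamma_h-\gamma_{h'}|\le\frac h4\sqrt{1-4/\pi^2}<0.193\,h.
\end{equation}

Let $h_n=100^{-n}b$, and let $N_n$ be the closed tube of radius $h_n/5$
around $\gamma_{h_n}$. By \eqref{close}, its interior contains $N_{n+1}$ and
every $\gamma_h$ with $0\le h\le h_n$. For $h_{n+1}\le h\le h_n$, the
velocity $\partial_h\gamma_h$ is Lipschitz along $\gamma_h$ and bounded by
$\frac14$. Extend it by nearest-point projection and cut it off at distance
$h_{n+1}/5$. The flow of this field is a homeomorphism $\Phi_n$, supported in
$N_n$, which takes $\gamma_{h_n}(s)$ to $\gamma_{h_{n+1}}(s)$ and moves points
by at most $h_n/4$.

Define $G_0=\mathrm{id}$ and $G_{n+1}=\Phi_nP_nG_n$, where $P_n$ is a radial
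homeomorphism of the tube $N_n$ fixing its core and its boundary. The set
$\Phi_n^{-1}(N_{n+1})$ is compact in the interior of $N_n$, so $P_n^{-1}$ can
squeeze it as close to the core as we like. We choose $P_n$ so that
$G_{n+1}^{-1}(N_{n+1})$ lies within $2^{-n}$ of $\gamma_b$.

The $G_n$ converge uniformly to a map $G$ with $G\circ\gamma_b=\gamma$. If $x$
is not on $\gamma_b$, then $G_n(x)\notin N_n$ for all large $n$, so
$G(x)=G_n(x)$ and this point is not on $\gamma$. Hence $G$ is injective. Being
the identity outside a compact set, it is a homeomorphism, and is isotopic to
the identity by Alexander's trick.
\end{proof}

\begin{thm}\label{converse}
Let $1<b\le\frac\pi2$, and let $K$ be a nonsplit link type other than the
unknot. Any $\gamma$ of type $K$ with $\tau_b(\gamma)>0$ is isotopic to a
$C^{1,1}$ link $\eta$ with
$$L(\eta)\le L(\gamma),\qquad\sigma_{k_b}(\eta)\ge\tfrac2\pi\,\tau_b(\gamma).$$
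Consequently $R_b(K)\le S_{k_b}(K)\le\frac\pi2R_b(K)$.
\end{thm}

\begin{proof}
Scale so that $\tau_b(\gamma)=1$, parameterize by arclength, and apply
Lemma~\ref{avg} and Proposition~\ref{tame}. This gives the second inequality
between the ropelengths. The first is the theorem of \cite{KS}.
\end{proof}

\begin{cor}\label{exist}
If this type $K$ is tame, it contains a shortest link with $\tau_b\ge1$.
\end{cor}

\begin{proof}
Parameterize a minimizing sequence $\gamma^n$ by arclength. A nonsplit link
has diameter at most half its length. So after translations, a subsequence
converges uniformly, with the lengths of its rings converging as well. The
limit $\gamma$ is $b$-admissible and has length at most $R_b(K)$. The
derivatives of the averages are difference quotients, so
$\gamma^n_b\to\gamma_b$ in $C^1$. By Proposition~\ref{tame}, $\gamma$ has
type $K$.
\end{proof}

\begin{note}
Every lower bound for the usual ropelength $S_2$ now applies to distortion
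ropelength, with a factor $\frac2\pi$. For instance, the bound
$S_2\ge15.66$ of \cite{DDS} gives $R_b>9.9$ for every nontrivial knot.
\end{note}

\section{The Shortest Clasp}

We now find the least length needed to hook two curves together. In this
section closed curves need not be embedded. We choose a vertical direction
and call the height $z$. The key step compares an arbitrary clasp with one
whose two arcs lie in perpendicular planes.

\begin{lem}\label{para}
Let $A(s)=(p(s),z_A(s))$ and $B(t)=(q(t),z_B(t))$ be linked closed curves at
distance at least $1$, whose horizontal parts $p$ and $q$ are $1$-Lipschitz.
If $x,y\ge0$ and $r^2:=x^2+y^2<1$, there are $s$ and $t$ with
$$z_A(s+x)+z_A(s-x)-z_B(t+y)-z_B(t-y)\ge2\sqrt{1-r^2}.$$
\end{lem}

\begin{proof}
For $0\le\lambda\le1$, consider the four points $A(s\pm\lambda x)$ and
$B(t\pm\lambda y)$, and the map
$$\Phi(s,t,\lambda)=p(s+\lambda x)+p(s-\lambda x)-q(t+\lambda y)-q(t-\lambda y).$$
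At a zero of $\Phi$ the four projections form a parallelogram. With its
center as origin, they are $\pm P$ and $\pm Q$, where $|P|\le x$ and
$|Q|\le y$. Call the pairs $(+,+)$ and $(-,-)$ {\em short} if $P\cdot Q\ge0$,
and the pairs $(+,-)$ and $(-,+)$ short if $P\cdot Q\le0$. The points of a
short pair have horizontal distance at most $r$, so their heights differ by
at least $\sqrt{1-r^2}$. Call the pair {\em positive} if its point on $A$ is
the higher one, and call the zero {\em good} if all its short pairs are
positive. It suffices to find a good zero with $\lambda=1$.

We claim that if $P\cdot Q=0$ and two opposite pairs are positive, then all
four are. Suppose, by symmetry, that $(+,+)$ and $(-,-)$ are positive but
$(+,-)$ is not. Move along $B$ from the pair $(+,+)$ to the pair $(+,-)$. At
some point the two heights agree, so the horizontal distance is at least $1$.
This gives a point $q$ with
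$$|P-q|\ge1,\qquad|q-Q|+|q+Q|\le2y.$$
Take coordinates with $P=(x_1,0)$ and $Q=(0,y_1)$, where $x_1,y_1\ge0$, and
put $x_2=\sqrt{x^2-x_1^2}$ and $y_2=\sqrt{y^2-y_1^2}$. Then $q$ lies in an
ellipse with semiaxes $y_2$ and $y$. The farthest point of this ellipse from
$P$ has the form $(-y_2c,\pm y\sqrt{1-c^2})$ with $0\le c\le1$, so
$$1\le r^2+2x_1y_2c-x_2^2-y_1^2c^2\le r^2+2c\,(x_1y_2-x_2y_1).$$
Hence $x_1y_2>x_2y_1$. Moving along $A$ from $(-,-)$ to $(+,-)$ gives
$x_2y_1>x_1y_2$ in the same way. This contradiction proves the claim.

The good zeros are clearly open in the compact set of all zeros, and by the
claim they are also closed. So they have a neighborhood whose closure
contains no other zeros, and the degree of $\Phi(\cdot,\cdot,\lambda)$ on the
slices of this neighborhood is independent of $\lambda$. At $\lambda=0$ the
good zeros are the crossings of $A$ over $B$, so this degree is the linking
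number, up to sign. Thus there is a good zero at $\lambda=1$.
\end{proof}

Each of these curves has horizontal length at least $4$. For otherwise it
lies within distance less than $1$ of a vertical line, and can be contracted
onto that line without meeting the other curve.

\begin{defn}
For points $p,p'$ on a closed curve $A$, let $\xi(p,p')$ be the least of $2$
and the horizontal lengths of the two arcs between them. For $a\ge0$, set
$$F^\pm_A(a):=\max_{p,p'\in A}\Bigl(\pm\bigl(z(p)+z(p')\bigr)+a\,\xi(p,p')\Bigr).$$
\end{defn}

\begin{lem}\label{joint}
If $A$ and $B$ are linked and at distance at least $1$, then
$$F_A^+(a)+F_B^-(a')\ge2W(a,a'),\qquad W(a,a'):=\sqrt{1+a^2+a'^2}.$$
If $A$ is $C^{1,1}$ with curvature at most $k$, where $k\ge2$, then also
$$F_A^+(a)+F_B^-(a')\ge2W_k(a,a'),\qquad
W_k(a,a'):=\sqrt{1+a'^2}+\frac{\sqrt{1+a^2}-1}k.$$
\end{lem}

\begin{proof}
Parameterize both curves by horizontal length plus $\epsilon$ times
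arclength, and apply Lemma~\ref{para} with $(x,y)=(a,a')/W$. Since each curve
has horizontal length at least $4$, the two pairs of points have
$\xi\ge2x-O(\epsilon)$ and $\xi\ge2y-O(\epsilon)$. Letting $\epsilon\to0$
gives the lower bound $2/W+2ax+2a'y=2W$.

For the second part, take the two points of $A$ at arclength $s$ from its
highest point, where $\tan ks=a$ and $ks<\frac\pi2$. Each is at most
$(1-\cos ks)/k$ below the top, and $\xi\ge2(\sin ks)/k$ for this pair. So
$F_A^+(a)\ge F_A^+(0)+\frac2k(\sqrt{1+a^2}-1)$. Now use the first part at
$(0,a')$.
\end{proof}

We integrate these inequalities over the slopes $a(u):=u/\sqrt{1-u^2}$,
pairing $u$ with $1-u$ as the contacts in the Gehring clasp do \cite{CFKSW}.
Given $a_0>0$, let $\bar a(u)=\min(a(u),a_0)$ and
$\F^\pm(A)=\int_0^1F_A^\pm(\bar a(u))\,du$.

\begin{lem}\label{ring}
If $L(A)\ge8a_0$, then $\F^+(A)+\F^-(A)\le L(A)$.
\end{lem}

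\begin{proof}
Let $L_a$ be the integral along $A$ of the larger of the vertical speed and
$a$ times the horizontal speed. For $0\le\psi\le\frac\pi2$ we have
$$\int_0^1\max\bigl(\sin\psi,\,a(u)\cos\psi\bigr)\,du=\sin^2\psi+\cos^2\psi=1,$$
so $\int_0^1L_{a(u)}\,du=L(A)$.

For $a\le a_0$, take pairs $p,p'$ and $q,q'$ realizing $F_A^+(a)$ and
$F_A^-(a)$. Suppose they come in the cyclic order $p,p',q,q'$, allowing
coincidences. Counting horizontal length on the arcs $pp'$ and $qq'$, and
vertical length on the other two arcs, gives $F_A^+(a)+F_A^-(a)\le L_a$. If
this happens for every $a\le a_0$, we integrate and are done.

Otherwise the pairs alternate for some $a$. Then
$z(p)+z(p')-z(q)-z(q')\le L(A)/2$, so $F_A^+(a)+F_A^-(a)\le L(A)/2+4a$. The
sum $F_A^++F_A^-$ is nondecreasing and $4$-Lipschitz, so it is at most
$L(A)/2+4a_0\le L(A)$ on all of $[0,a_0]$.
\end{proof}

The cost of a clasp will be the constant
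$$\E:=2\int_0^1W\bigl(a(u),a(1-u)\bigr)\,du\approx4.2629.$$

\begin{thm}\label{chain}
Let $B_0,\dots,B_m$ be closed curves, with consecutive ones linked and at
distance at least $1$. Consider the inequality
\begin{equation}\label{chaineq}
\sum_jL(B_j)\ge2|p-q|+m\E',\qquad p\in\conv B_0,\quad q\in\conv B_m.
\end{equation}
\begin{enumerate}
\item[(a)] For each $\E'<\E$ there is $L_0$ such that \eqref{chaineq} holds
whenever all $L(B_j)\ge L_0$.
\item[(b)] For each $k$ there are $\E'>\E$ and $L_0$ such that
\eqref{chaineq} holds whenever all the $B_j$ are $C^{1,1}$ with curvature at
most $k$ and length at least $L_0$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $L_0=8a_0$, and let $q-p$ point upward. Then
$\F^-(B_0)+\F^+(B_m)\ge2|p-q|$. So by Lemma~\ref{ring} it suffices to show
that $\F^+(B_j)+\F^-(B_{j+1})\ge\E'$. By Lemma~\ref{joint}, this sum is at
least $2\int_0^1W(\bar a(u),\bar a(1-u))\,du$, which increases to $\E$ as
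$a_0\to\infty$. This proves (a).

For (b) we may assume $k\ge2$ and replace $W$ by $\max(W,W_k)$. Now
$$W_k-W=a^2\Bigl(\frac1{k(\sqrt{1+a^2}+1)}-\frac1{W+\sqrt{1+a'^2}}\Bigr),$$
which is positive at $(a(u),a(1-u))$ for all small $u>0$. So the integral
exceeds $\E$ when $a_0$ is large.
\end{proof}

\begin{exmp}\label{gehring}
We recall the Gehring clasp of \cite{CFKSW}, and check the properties we
need. Write $v=1-u$ and $W=W(a(u),a(v))$. The function $x(u)=a(u)/W$
satisfies
$$\frac{x^2}{1-x^2}=\frac{u^3(2-u)}{1-u^2},\qquad
1-u^2=(1-x^2)(1-u^2v^2),$$
so it increases from $0$ to $1$, with $x(u)\le u$. Also
$1/W=\sqrt{1-x(u)^2-x(v)^2}$. Differentiating this shows that we can define
$z(u)$ by $dz=-a(u)\,dx$ together with $z(u)+z(v)=1/W$. For large $s_0$, the
{\em Gehring ring} of period $s_0$ is the convex curve in the $xz$-plane made
of the caps $(\pm x(u),s_0+z(u))$ and $(\pm x(u),-z(u))$, joined by two
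vertical legs.

Along a cap, $ds=\sqrt{1-u^2}\,dx-u\,dz$. Integrating by parts, we find that
the ring has length
$$2s_0+4\int_0^1(z+ax)\,du=2s_0+2\int_0^1W\,du=2s_0+\E.$$

Raise a copy of the ring by $s_0$ and turn it through a right angle about the
$z$-axis. The two rings are linked, and we claim they are at distance at
least $1$. Only points of the facing caps are in question, with parameters
$u_1,u_2$ such that $x_i=x(u_i)$ satisfy $x_1^2+x_2^2<1$. We need
$$z(u_1)+z(u_2)-\sqrt{1-x_1^2-x_2^2}\ge0.$$
The derivative of the left side in $x_1$ is
$$\frac{x_1}{\sqrt{1-x_1^2-x_2^2}}-\frac{x_1}{\sqrt{1-x_1^2-x(1-u_1)^2}},$$
which has the sign of $u_1+u_2-1$. So the minimum is at $u_1=1-u_2$, where
the value is zero.

Finally, compare the ring with the stadium curve having the same legs and
unit semicircles as caps. The stadium has $\sigma_1=1$, so
$\tau_{\pi/3}\ge1$. Map it to the ring, keeping $x$ fixed. Since $u\ge x$,
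the caps of the ring are steeper, and no chord gets shorter. Since
$1-u^2\ge\frac{15}{16}(1-x^2)$, arclength grows by a factor of at most
$4/\sqrt{15}$. Thus the Gehring ring has $\tau_b\ge1$ for all
$$b\ge b_0:=\frac{4\pi}{3\sqrt{15}}\approx1.082.$$
\end{exmp}

\begin{cor}\label{clasp}
Let $A$ and $B$ be arcs at distance at least $1$ in the slab $0\le z\le h$,
with the ends of $A$ on the floor and those of $B$ on the ceiling. If they
are linked when closed up outside the slab, then $L(A)+L(B)\ge2h+\E$. The
Gehring clasp attains this bound whenever $h\ge2z(0)$.
\end{cor}

\begin{proof}
Extend both ends of $A$ straight down by one unit, and then along segments to
a common point at depth $t$. Extend $B$ upward in the same way. This adds
length $4t+o(1)$ and keeps the distance at least $1$. Apply
Theorem~\ref{chain}(a) and let $t\to\infty$. The equality follows from
Example~\ref{gehring}.
\end{proof}

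\section{Chains and Bundles}

To use Theorem~\ref{chain} in a closed link, we need something to hold a
chain taut. We will wrap it around a large bundle of slack chains. From now
on we fix $b\in[b_0,\frac\pi2]$, and call a link {\em thick} if $\tau_b\ge1$.
The first part of the next lemma is the bound of \cite{CKS}.

\begin{lem}\label{count}
Let $\gamma$ be a thick link.
\begin{enumerate}
\item[(a)] A ring linked with one other ring has length at least $2\pi$, and
a ring linked with two others has length at least $2\pi+2$.
\item[(b)] If two paths $[0,1]\to\R^3$ have speed at most $\ell$ and stay
within distance $w$ of each other, the ruled surface between them meets at
most $C(\ell+1)(w+1)$ rings of $\gamma$, where $C$ is universal.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), span the ring by Reshetnyak's map. Each ring linked with it meets
this disk, so the convex region contains a unit disk, or two unit disks with
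centers at least $1$ apart. For (b), cut the surface into that many pieces of
diameter less than $1$. Each piece meets at most one ring.
\end{proof}

A {\em closed chain} is a cyclic sequence of disjoint closed curves
$B_1,\dots,B_n$ in which consecutive curves are linked. We need a topological
way to say that it goes around another link. Recall that linking numbers are
defined in any simply connected oriented $3$-manifold.

\begin{defn}
A closed chain disjoint from a link $D$ {\em encircles} $D$ if it has no lift
to a closed chain $\tilde B_1,\dots,\tilde B_n$ in the universal cover of
$\R^3\setminus D$.
\end{defn}

This property is invariant under ambient isotopy. It fails if a sphere
separates the chain from $D$.

\begin{lem}\label{encircle}
Pick $p_j\in B_j$, and let $V_j$ be the cone from $p_j$ over
$B_j\cup B_{j+1}$. If $D$ misses every $V_j$, then the chain encircles $D$ if
and only if the polygon $p_1\cdots p_n$ is essential in $\R^3\setminus D$.
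\end{lem}

\begin{proof}
A small neighborhood of $V_j$ is star-shaped, so it lifts homeomorphically.
Each lift of $B_j$ bounds a disk in the corresponding lift of $V_j$. It is
therefore linked with exactly one lift of $B_{j+1}$, the one reached by
lifting the edge $p_jp_{j+1}$. So the lifted chain closes up exactly when the
lifted polygon does.
\end{proof}

\begin{exmp}\label{stadium}
We close up the chain of stadium curves from \cite{CKS}. For $n\ge10$, take a
horizontal equiangular $2n$-gon whose edges alternately have length $1$ and
$3$. Put a horizontal stadium at distance $1$ around each short edge, and a
vertical stadium at distance $1$ around the middle third of each long edge.

This closed chain $D$ is thick. To check two consecutive rings, put their
common vertex at the origin and the long edge along the positive $x$-axis. A
point $(x,y,0)$ of the horizontal ring has $x\le1$, so its distance to the
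vertical ring is $\sqrt{x^2+y^2}\ge1$. Other pairs of rings have projections
at least $1$ apart. Every ring has length $2\pi+2$, so $L(D)=R_b(D)$ by
Lemma~\ref{count}(a). The same construction along a line gives a straight
chain.

A loop around both sides of one ring is essential in $\R^3\setminus D$.
Indeed, in the standard diagram each ring consists of two arcs. Label them by
the quaternions $\pm\mathbf i$ on horizontal rings and $\pm\mathbf j$ on
vertical ones. The Wirtinger relations hold, and the loop is sent to $-1$.
\end{exmp}

\begin{defn}
A {\em bundle} of size $M$ is a thick link divided into nonsplit sublinks
$D_1,\dots,D_M$, together with a closed rectifiable curve $\beta$ which is
essential in the complement of each $D_j$. (We put no thickness condition on
$\beta$.) Its {\em excess} is $e=\sum\bigl(L(D_j)-R_b(D_j)\bigr)$, and its
{\em cost} is $2L(\beta)+e$. Let $E(M)$ be the infimal cost of a bundle of
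size $M$, and set $\alpha:=\liminf E(M)/\sqrt M$.
\end{defn}

Deleting some of the $D_j$ leaves a bundle and does not increase the excess.

\begin{prop}\label{alpha}
Every bundle has $M\le C(L(\beta)+1)^2$, and $0<\alpha<\infty$.
\end{prop}

\begin{proof}
The cone over $\beta$ from one of its points meets every $D_j$, so
Lemma~\ref{count}(b) gives the first claim, and thus $\alpha>0$. Now place
the chains of Example~\ref{stadium} with $n=10,20,\dots,10j$ concentrically
in a horizontal layer. Their radii differ by more than $6$. Stack $j$ such
layers, $3$ units apart, and let $\beta$ be a vertical rectangle of perimeter
$O(j)$ going around all of them. This bundle has size $j^2$ and no excess.
\end{proof}

\section{Links with Unequal Ropelengths}

The value of $\alpha$ depends on a packing problem which we cannot solve, but
we will not need it. We replace the loop of a nearly optimal bundle by a belt
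of Gehring rings. If the resulting link could be tied as efficiently with
bounded curvature, we could extract from it a bundle that is too cheap.

\begin{thm}\label{gap}
For any $b\in[b_0,\frac\pi2]$ and any $k>0$ there is a tame nonsplit link
type $K$ with the following property. Every $C^{1,1}$ link of type $K$ with
$\tau_b\ge1$ and curvature at most $k$ has length more than $R_b(K)+1$.
\end{thm}

\begin{proof}
Take $\E'>\E$ and $L_0$ from Theorem~\ref{chain}(b). By
Lemma~\ref{count}(b), there is $n_0$ such that, in a thick link, any ring
linked with $n_0$ others has length at least $L_0$. Choose $s_0$ so large
that a Gehring ring of period $s_0$ can carry $n_0$ {\em keys}. These are
unit circles normal to one leg and centered on it, spaced $1$ apart and far
from the caps. Put $g=(\E'-\E)/4s_0$.

Below, $C$ and $c$ denote positive constants depending only on $b$ and $k$.
We fix a small $\epsilon>0$ and a large integer $Q$, to be specified at the
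end. Terms written with $O$ or $o$ refer to $M\to\infty$ with all other
choices fixed.

\smallskip
{\em The bundle.}
Take bundles of size $M\to\infty$ and cost $(\alpha+o(1))\sqrt M$.
Parameterize their loops $\beta$ at constant speed on $[0,1]$. After
translating and passing to a subsequence, the loops $\beta/\sqrt M$ converge
uniformly. Inscribe a fine polygon in the limit and put it in general
position. This gives a fixed embedded polygon $\Pi$, of speed at most
$\alpha$, such that for large $M$ the polygon $\Pi_M=\sqrt M\,\Pi$ stays
within $\epsilon\sqrt M$ of $\beta$ and has length
$\ell\le L(\beta)+\epsilon\sqrt M$.

Delete the $D_j$ which meet the ruled surface between $\beta$ and $\Pi_M$.
Also delete the $O(\sqrt M)$ of them which come within a large fixed distance
$\rho$ of $\Pi_M$. By Lemma~\ref{count}(b) and Proposition~\ref{alpha}, we
are left with a bundle with loop $\Pi_M$, of size at least $(1-C\epsilon)M$,
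whose excess $e$ and length $\ell$ satisfy
\begin{equation}\label{first}
2\ell+e\le(\alpha+3\epsilon)\sqrt M,\qquad\ell\ge c\sqrt M.
\end{equation}

\smallskip
{\em The belt.}
A {\em unit} consists of $Q+1$ parallel straight chains, with axes $5$ apart.
The {\em main chain} has $m+1$ Gehring rings, each carrying $n_0$ keys. Each
of the $Q$ {\em safety chains} has $m'$ stadium curves, with $m'$ chosen to
give the same span up to a bounded error. (Their purpose is to control
competitors in which a main ring becomes very long.) For a unit, let $X$ be
the total length of the main rings, and let $Y$ be the total length of the
safety rings minus $(2\pi+2)Qm'$.

We place units end to end along a line. At each junction we draw out the legs
of the end rings, so that the last ring of each chain is linked with the
first ring of every chain in the next unit. This takes a fixed smooth tangle,
which is thick if the legs are spread gradually and it is drawn on a large
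enough scale. So there is a constant $J$, depending on $Q$ but not on $m$,
such that the units repeat with a period $s$ and
$$ms_0\le s\le ms_0+J,\qquad X+Y\le2s+m\E+J.$$
Fix $m$ so large that $J\le ms_0$ and $J\le\frac12m(\E'-\E)$.

Now lay such units along the edges of $\Pi_M$. At each of its boundedly many
corners, extend the end rings by a bounded amount to make the same kind of
junction. We get a thick {\em belt} of $N=\ell/s+O(1)$ units, with
\begin{equation}\label{belt}
\sum_{i=1}^N(X_i+Y_i)\le2\ell+N(m\E+J)+O(1)\le2\ell+Nm\E'-g\ell+O(1).
\end{equation}
Its rings have bounded size and lie within a bounded distance of $\Pi_M$. If
$\rho$ is large enough, the union $\gamma$ of the belt and the remaining
$D_j$ is thick. Moreover, any choice of one chain from each unit gives a
closed chain whose polygon is homotopic to $\Pi_M$ in the cleared
neighborhood. By Lemma~\ref{encircle}, each such chain encircles every $D_j$.
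Since the belt and each $D_j$ are nonsplit, so is $\gamma$. By
Proposition~\ref{tame} it is tame. We show that for large $M$ its type $K$
has the stated property.

\smallskip
{\em A competitor.}
Suppose not. Then for arbitrarily large $M$ there is a thick link $\gamma^*$
of type $K$, with curvature at most $k$ and $L(\gamma^*)\le L(\gamma)+1$. Let
stars denote the corresponding quantities for $\gamma^*$. By
Lemma~\ref{count}(a), its keys have length at least $2\pi$ and its safety
rings have length at least $2\pi+2$. Thus $Y_i^*\ge0$, and \eqref{belt} gives
\begin{equation}\label{second}
e^*+\sum_i(X_i^*+Y_i^*)\le2\ell+e+Nm\E'-g\ell+O(1).
\end{equation}
Since $Nm\le\ell/s_0+O(1)$, it follows that $\sum Y_i^*\le C\sqrt M$.

Put $\Lambda=(2\pi+2)m'+m\E'$. In the $i$th unit of $\gamma^*$, select the
main chain if $X_i^*\le\Lambda$, and otherwise select the shortest safety
chain. In either case the selected chain has length
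$w_i\le\Lambda+Y_i^*/Q$. The selected rings form a closed chain
$B_1,\dots,B_n$, which encircles every $D_j^*$ by isotopy invariance.

Because consecutive rings are linked, we can pick
$p_j\in B_j\cap\conv B_{j-1}$, and then $|p_j-p_{j-1}|\le L(B_{j-1})/2$. Let
$v_i$ be the point picked on the first selected ring of unit $i$. We claim
that
\begin{equation}\label{edge}
2|v_{i+1}-v_i|\le X_i^*+Y_i^*-m\E'.
\end{equation}
If the main chain was selected, this is Theorem~\ref{chain}(b), since the
keys force its rings to have length at least $L_0$. Otherwise the left side
is at most $w_i\le(2\pi+2)m'+Y_i^*$, and we use $X_i^*>\Lambda$.

Let $\beta^*$ be the polygon $v_1\cdots v_N$. Delete every $D_j^*$ which
meets one of the cones of Lemma~\ref{encircle}, or meets the cone from some
$v_i$ over the part of the polygon $p_1\cdots p_n$ between $v_i$ and
$v_{i+1}$. By Lemma~\ref{count}(b), the number deleted is at most
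$$C\sum_iw_i^2\le CN\Lambda^2+\frac C{Q^2}\Bigl(\sum_iY_i^*\Bigr)^2
\le O(\sqrt M)+\frac{CM}{Q^2}.$$
In the complement of each remaining $D_j^*$, the loop $\beta^*$ is homotopic
to $p_1\cdots p_n$, and so is essential by Lemma~\ref{encircle}.

We have obtained a bundle of size at least $(1-C\epsilon-C/Q^2-o(1))M$. By
\eqref{edge}, \eqref{second} and \eqref{first}, its cost is at most
$$2\ell+e-g\ell+O(1)\le(\alpha+3\epsilon-cg+o(1))\sqrt M.$$
The definition of $\alpha$ now gives
$$\alpha\sqrt{1-C\epsilon-C/Q^2}\le\alpha+3\epsilon-cg.$$
Since $C$, $c$ and $g$ do not depend on $\epsilon$ or $Q$, this is false when
$\epsilon$ is small and $Q$ is large.
\end{proof}

\begin{cor}\label{strict}
For each $b\in[b_0,\frac\pi2]$ there is a nonsplit link type with
$R_b(K)<S_{k_b}(K)$. In particular, there is one with $R_{\pi/2}(K)<S_2(K)$.
No constant bounds the curvature of all shortest links with
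$\tau_{\pi/2}=1$, even if we consider only nonsplit links.
\end{cor}

\begin{proof}
A link with $\sigma_{k_b}\ge1$ has $\tau_b\ge1$ and curvature at most $2$, so
the first claim is Theorem~\ref{gap} with $k=2$. The last follows from the
theorem with $k$ arbitrary, together with Corollary~\ref{exist}.
\end{proof}

\section{What Remains for Knots}

Conjecture 7.1 of \cite{KS} is stated for nontrivial knots. We have proved
its existence assertion, and we have proved its equality of ropelengths up to
a constant factor. For links, the equality and the curvature bound are both
false. The best constant in $S_2\le CR_{\pi/2}$ therefore lies in
$(1,\frac\pi2]$, but we have not determined it. Nor have we settled whether
each individual minimizer is $C^{1,1}$.

The proof of Theorem~\ref{gap} makes room for the belt by deleting
components, and we see no substitute for this in a knot. The shortening
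itself is local to the clasps, however, so we expect that knots behave in the
same way.

\begin{conj}
There is a nontrivial knot type $K$ with $R_{\pi/2}(K)<S_2(K)$.
\end{conj}

\end{document}
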